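\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lp}{\ell^p_E}
\newcommand{\pcom}{$\mathcal{P}$-compact}
\newcommand{\pfred}{$\mathcal{P}$-Fredholm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The exact scope of the limit operator criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

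\begin{abstract}
We determine when limit operators detect Fredholmness of band-dominated operators on $\ell^p(X,E)$, for every strongly discrete metric space $X$ of bounded geometry, every Banach space $E$ and every $p\in\{0\}\cup[1,\infty]$. We do not assume that the operators are rich. For $p\in\{0,1,\infty\}$ the criterion of \v{S}pakula and Willett holds on all spaces. For $1<p<\infty$ it holds if and only if $X$ has property A, while uniform boundedness of the inverses is automatic if and only if the limit spaces have property A uniformly. We also show that for $p\neq2$ there are spaces without property A on which all ghost operators are compact.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a discrete metric space of bounded geometry and $E$ a Banach space. An operator on $\ell^p(X,E)$ is \emph{band-dominated} if it is a norm limit of $X$-by-$X$ matrices, each supported in a bounded neighbourhood of the diagonal. Every point $\omega$ of the Stone--\v{C}ech boundary of $X$ determines a \emph{limit space} $X(\omega)$. If a band-dominated operator $A$ is \emph{rich}, meaning that its entries converge in norm along ultrafilters, then it has a \emph{limit operator} $\Phi_\omega(A)$ on $\ell^p(X(\omega),E)$. Building on work of Rabinovich, Roch and Silbermann \cite{RRS}, Roe \cite{Roe05}, and Lindner and Seidel \cite{LS}, \v{S}pakula and Willett proved the following. (For finite dimensional $E$, `\pfred' just means Fredholm.)

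\begin{theorem}\cite[Theorem 5.1]{SW}\label{thm:SW}
Suppose that $X$ has property A and $1<p<\infty$. For a rich band-dominated operator $A$, these conditions are equivalent:
\begin{enumerate}[(1)]
\item $A$ is \pfred;
\item its limit operators are invertible, with uniformly bounded inverses;
\item its limit operators are invertible. \qed
\end{enumerate}
\end{theorem}

They showed that (2)$\Rightarrow$(1) requires property A when $p=2$, using the non-compact \emph{ghost operators} of Roe and Willett \cite{RW}. They suspected that it does so for every $p\in(1,\infty)$, and that (3)$\Rightarrow$(2) requires property A as well \cite[Sections 5 and 8]{SW}. Zhang \cite{Zhang} extended Theorem \ref{thm:SW} to $p\in\{0,1,\infty\}$, still assuming property A and richness. For $p=2$, $E=\C$ and arbitrary $X$, Guo, Qian and Wang \cite{GQW} proved that (2) is equivalent to invertibility modulo ghosts.

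We find the exact hypothesis for each implication and each exponent. Our main result, Theorem \ref{main}, says that
\begin{itemize}
\item (2)$\Rightarrow$(1) holds for all $A$ if and only if $p\in\{0,1,\infty\}$ or $X$ has property A;
\item (3)$\Rightarrow$(2) holds for all $A$ if and only if $p\in\{0,1,\infty\}$ or the limit spaces of $X$ have property A uniformly.
\end{itemize}
Thus property A can be deleted from Zhang's theorem, and the first suspicion of \v{S}pakula and Willett is correct. The second is correct for groups, but not in general: (3)$\Rightarrow$(2) holds on every box space of a free group.

The theorem also dispenses with richness, which as far as we know is new even over $\Z$. For this we let limit operators have entries in an ultrapower of $\cL(E)$, and ask the same of their inverses; for rich operators this is equivalent to the usual invertibility. Ultrapowers were used in \cite{GQW}, and Li, Zhang and Zhu \cite{LZZ} used them to define limit operators without richness in the Hilbert space case. Whenever the criterion holds we also obtain the exact essential norm of a parametrix, extending a formula of Hagger, Lindner and Seidel \cite{HLS} for rich operators over $\Z^N$.

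One might hope to prove necessity by constructing ghosts on $\ell^p$, or to rescue the criterion by working modulo ghosts as in \cite{GQW}. Neither is possible. We show in Theorem \ref{thm:ghost} that if $X$ coarsely embeds into the infinite Hamming cube and $p\ne2$, then every ghost is \pcom. This applies to spaces without property A, and to some non-exact groups. So the Roe--Willett characterisation of property A fails for every $p\neq 2$. Compactness of ghosts was proved by Chung and Du \cite{CD} (for $E=\C$) when $X$ has property A or $p\in\{0,1,\infty\}$.

\subsection*{Outline of the paper}

Sections \ref{sec:prelim} and \ref{sec:limitops} set up limit operators, and Section \ref{sec:main} states the main theorem and proves (1)$\Rightarrow$(2). In Section \ref{sec:para} we build parametrices from local inverses. For $p\in\{0,1,\infty\}$ this can be done one row or column at a time, which is why no geometry is needed; for the other exponents we average over random sparse subsets. Section \ref{sec:unif} treats uniform boundedness, Section \ref{sec:nec} gives the counterexamples, and Section \ref{sec:ghosts} deals with ghosts. Appendix \ref{app} proves the known reformulations of property A that we use, in the uniform version that we need.

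\section{Preliminaries}\label{sec:prelim}

A \emph{space} is a metric space whose metric takes finitely many values in each bounded interval, and whose closed balls satisfy $N(r):=\sup_x|B(x;r)|<\infty$ for all $r$. Throughout, $X$ is an infinite space, $E\neq0$ is a complex Banach space, and $p\in\{0\}\cup[1,\infty]$. We write $\lp(X)=\ell^p(X,E)$, with $\ell^0$ meaning $c_0$. The exponents $0,1,\infty$ are called \emph{extreme}. For other $p$, the conjugate index is denoted $q$.

For $Y\subseteq X$ let $P_Y$ be multiplication by the characteristic function of $Y$, and put $P_x=P_{\{x\}}$. The \emph{entries} of an operator $A$ are $A_{xy}=P_xAP_y\in\cL(E)$.

\begin{definition}
A \emph{band operator} of propagation at most $r$ is a matrix with uniformly bounded entries that vanish when $d(x,y)>r$. By the Schur test it acts on $\lp(X)$, with
\begin{equation}\label{eq:schur}
\|A\|\le N(r)\sup_{x,y}\|A_{xy}\|.
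\end{equation}
The norm closure of these operators is the algebra $\cA=\cA^p_E(X)$ of \emph{band-dominated} operators. The closure of the matrices with finitely many non-zero entries is the ideal $\cK\subseteq\cA$ of \emph{\pcom} operators. We call $A\in\cA$ \emph{\pfred} if $AB-1,BA-1\in\cK$ for some bounded operator $B$, called a \emph{parametrix}.
\end{definition}

For $A\in\cA$ we have $\|A\|=\sup\|P_FAP_F\|$, the supremum being over finite sets $F$. So $A$ is determined by its entries, even for $p=\infty$. For $1<p<\infty$, any matrix for which this supremum is finite defines a bounded operator.

An operator $S$ is \emph{quasi-local} if $\sup\{\|P_USP_V\|\mid d(U,V)\geq R\}\to0$ as $R\to\infty$. Band-dominated operators are quasi-local. If one of two bounded operators $S,T$ is quasi-local, then
\begin{equation}\label{eq:product}
(ST)_{xy}=\lim_{R\to\infty}\sum_{z\in B(x;R)\cup B(y;R)}S_{xz}T_{zy}\quad\text{in norm, uniformly in }x,y.
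\end{equation}
What is special about the extreme exponents is that every bounded operator satisfies
\begin{equation}\label{eq:columns}
\|S\|=\sup_x\|SP_x\|\quad(p=1),\qquad \|S\|=\sup_x\|P_xS\|\quad(p=0,\infty).
\end{equation}
Arguments like the next one are well known; compare \cite{SZ}.

\begin{lemma}\label{lem:ql}
Any parametrix, and so any inverse, of a band-dominated operator is quasi-local. For extreme $p$, every quasi-local operator is band-dominated.
\end{lemma}

\begin{proof}
Let $AB=1+K_1$ and $BA=1+K_2$ with $A\in\cA$ and $K_i\in\cK$. Fix $o\in X$. Given $d(U,V)\ge R$, put $f=\min\{1,d(\cdot,V)/R\}$ and $g=f-f(o)$. Then
\[
P_UBP_V=P_U[g,B]P_V,\qquad [g,B]=B[A,g]B-K_2gB+BgK_1.
\]
The function $g$ is bounded by $1$, is $1/R$-Lipschitz and vanishes at $o$. Approximating $A$ by band operators and $K_i$ by finite matrices, we see that $[A,g]$, $K_2g$ and $gK_1$ tend to zero as $R\to\infty$, uniformly in $U,V$. This proves the first claim. For the second, \eqref{eq:columns} shows that a quasi-local operator is the norm limit of the band operators obtained by discarding its entries with $d(x,y)>R$.
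\end{proof}

Let $\partial X=\beta X\setminus X$ be the compact space of non-principal ultrafilters, viewed as finitely additive $\{0,1\}$-valued measures. We need the following facts from \cite[Section 3]{SW}. For $\omega\in\partial X$, the \emph{limit space} $X(\omega)\subseteq\partial X$ consists of the points $\alpha=\lim_{x\to\omega}t_\alpha(x)$, where $t_\alpha$ is an injective map into $X$, defined $\omega$-almost everywhere, that moves points a bounded distance. The map $t_\alpha$ is determined by $\alpha$ almost everywhere. The metric $d(\alpha,\beta)=\lim_{x\to\omega}d(t_\alpha(x),t_\beta(x))$ makes $X(\omega)$ a space, and $X(\alpha)=X(\omega)$ as metric spaces for $\alpha\in X(\omega)$. Finally, for each $R$ and $\omega$-almost all $x$, the \emph{local coordinate} $\alpha\mapsto t_\alpha(x)$ is an isometry of $B(\omega;R)$ onto $B(x;R)$ taking $\omega$ to $x$.

\begin{definition}\label{def:A}
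A family of spaces has \emph{property A uniformly} if for all $r,\epsilon>0$ there is $s$ such that each member carries functions $\phi_i\geq0$, with supports of diameter at most $s$, satisfying $\sum_i\phi_i=1$ and
\[
\sum_i|\phi_i(x)-\phi_i(y)|\le\epsilon\quad\text{whenever }d(x,y)\le r.
\]
For a single space this is Yu's \emph{property A} (see \cite[Section 6]{SW}). We say that $X$ has \emph{property A at infinity} if $\{X(\omega)\}_{\omega\in\partial X}$ has property A uniformly; compare \cite{Pillon}.
\end{definition}

An \emph{$r$-edge} is an unordered pair of distinct points at distance at most $r$. The \emph{$r$-components} of a set are the components of the resulting graph on that set, and $e_r(W,W')$ is the number of $r$-edges between disjoint sets $W,W'$. See Appendix \ref{app} for the proof and history of the following.

\begin{proposition}\label{prop:A}
For a family of spaces with a common bound on $N(r)$ for each $r$, the following are equivalent.
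\begin{enumerate}[(A)]
\item The family has property A uniformly.
\item For all $r,\epsilon>0$ there is $K$ such that each non-empty finite subset $F$ of a member contains a set $W$ with $1\le|W|\le K$ and $e_r(W,F\setminus W)\le\epsilon|W|$.
\item For all $r,\epsilon>0$ there is $K$ such that each member $Z$ has a random subset $\Omega$ whose $r$-components have at most $K$ points, with $\Prob(z\notin\Omega)\le\epsilon$ for all $z\in Z$.
\end{enumerate}
\end{proposition}

A random subset is a Borel probability measure on $\{0,1\}^Z$. As finite subsets of limit spaces have isometric copies in $X$, condition (B) shows that property A implies property A at infinity.

\section{Limit operators}\label{sec:limitops}

Fix $\omega\in\partial X$ for this section. The ultrapower $E_\omega$ is the Banach space of bounded families $(e_x)_{x\in X}$ in $E$, modulo the kernel of the seminorm $\lim_{x\to\omega}\|e_x\|$. It contains $E$ as the constant families. A bounded family $(T_x)$ in $\cL(E)$ induces an operator $[T_x]$ on $E_\omega$, and operators of this form are called \emph{internal}.

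Write $\nu(T)=\inf_{\|v\|=1}\|Tv\|$ for the \emph{lower norm} of an operator, and $T|_F$ for its restriction to vectors supported in $F$. For finite $F$, the space $\ell^p(F,E_\omega)$ is the ultrapower of $\ell^p(F,E)$. Hence if $T$ is a finite matrix of internal operators, and $T_x$ are matrices of representatives, then
\begin{equation}\label{eq:ultra}
\|T\|=\lim_{x\to\omega}\|T_x\|,\qquad \nu(T)=\lim_{x\to\omega}\nu(T_x).
\end{equation}

For a bounded operator $A$ on $\lp(X)$, define an $X(\omega)$-by-$X(\omega)$ matrix $A_\omega$ by
\[
(A_\omega)_{\alpha\beta}=[A_{t_\alpha(x)t_\beta(x)}].
\]
Local coordinates and \eqref{eq:ultra} show that on band operators, $A\mapsto A_\omega$ is a unital homomorphism that increases neither norm nor propagation. It therefore extends, with the same formula for entries, to a contractive homomorphism
\[
\cA^p_E(X)\to\cA^p_{E_\omega}(X(\omega)),
\]
which vanishes on $\cK$.

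\begin{definition}
We call $A_\omega$ the \emph{limit operator} of $A\in\cA$ at $\omega$. It is \emph{internally invertible} if it has a bounded inverse whose entries are internal.
\end{definition}

Recall that $A$ is \emph{rich} if the limits $\lim_{x\to\omega}A_{t_\alpha(x)t_\beta(x)}$ exist in norm for all $\omega,\alpha,\beta$. In that case $A_\omega$ preserves the subspace $\lp(X(\omega))$, and its restriction is the usual limit operator $\Phi_\omega(A)$. If $E$ is finite dimensional, then $E_\omega=E$ and $A_\omega=\Phi_\omega(A)$.

\begin{lemma}\label{lem:rich}
Let $A\in\cA$ be rich. Then $\Phi_\omega(A)$ is invertible if and only if $A_\omega$ is internally invertible, and the two inverses have the same norm.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\omega(A)$; it is quasi-local, being a restriction of $A_\omega$. Suppose it has an inverse $S$. The matrix of $S$ defines an operator $\tilde S$ of the same norm on $\ell^p(X(\omega),E_\omega)$. This follows from \eqref{eq:ultra}, together with the fact that for extreme $p$ both $\Phi$ and $S$ are band-dominated (Lemma \ref{lem:ql}). The entries of $\tilde S$ are internal, and $\tilde S=A_\omega^{-1}$ by \eqref{eq:product}.

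Conversely, if $A_\omega$ is invertible then $\Phi$ is bounded below, and we must show that it is onto. Let $f\in\lp(X(\omega))$ be finitely supported and $\epsilon>0$. As $A_\omega^{-1}$ is quasi-local, there is an $E_\omega$-valued $u$ with finite support $F$ and $\|A_\omega u-f\|<\epsilon$. Represent $u$ by vectors $u_x\in\lp(F)$. Since $A_\omega P_F$ is the norm limit of the finite matrices $P_{B(\omega;R)}A_\omega P_F$, we get $\lim_{x\to\omega}\|\Phi u_x-f\|<\epsilon$. So the closed range of $\Phi$ contains all finitely supported vectors. This suffices for $p\neq\infty$. For $p=\infty$ it shows that the entries of $A_\omega^{-1}$ preserve $E$; being band-dominated, $A_\omega^{-1}$ then preserves $\lp(X(\omega))$.
\end{proof}

The next lemma carries estimates from $X(\omega)$ back to $X$.

\begin{lemma}\label{lem:transfer}
Let $A\in\cA$, let $F\subseteq X(\omega)$ be finite, and put $F_x=\{t_\alpha(x)\mid\alpha\in F\}$. Let $C,D$ be $F$-by-$F$ matrices of internal operators, and let $C_x,D_x$ be $F_x$-by-$F_x$ matrices of representatives. Then as $x\to\omega$,
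\begin{gather*}
\nu(A|_{F_x})\to\nu(A_\omega|_F),\\
\|AC_x-D_x\|\to\|A_\omega C-D\|,\qquad \|C_xA-D_x\|\to\|CA_\omega-D\|.
\end{gather*}
\end{lemma}

\begin{proof}
For a band operator, all the matrices involved are supported in balls of a fixed radius about $x$ or $\omega$, so this is \eqref{eq:ultra} in local coordinates. All the quantities are Lipschitz in $A$, uniformly in $x$, which gives the general case.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{main}
Let $X$ be an infinite space, $E\ne0$ a Banach space and $p\in\{0\}\cup[1,\infty]$. Consider the following conditions on a band-dominated operator $A$ on $\lp(X)$:
\begin{enumerate}[(1)]
\item $A$ is \pfred;
\item every $A_\omega$ is internally invertible, and $\sup_{\omega\in\partial X}\|A_\omega^{-1}\|<\infty$;
\item every $A_\omega$ is internally invertible.
\end{enumerate}
Then (1)$\Rightarrow$(2)$\Rightarrow$(3) always. Moreover:
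\begin{enumerate}[(a)]
\item (2)$\Rightarrow$(1) holds for all $A$ if and only if $p$ is extreme or $X$ has property A.
\item (3)$\Rightarrow$(2) holds for all $A$ if and only if $p$ is extreme or $X$ has property A at infinity.
\item If $p$ is extreme or $X$ has property A, the three conditions are equivalent. When they hold, $A$ is invertible in $\cA/\cK$ and
\[
\|(A+\cK)^{-1}\|=\max_{\omega\in\partial X}\|A_\omega^{-1}\|.
\]
\end{enumerate}
When an implication in (a) or (b) fails, it fails for a band operator with scalar entries, which can be chosen independently of $E$ and of $p\in(1,\infty)$.
\end{theorem}

Band operators with scalar entries are rich. So by Lemma \ref{lem:rich} the theorem remains true if one considers only rich operators, and reads (2) and (3) as in Theorem \ref{thm:SW}.

\begin{corollary}
Let $1<p<\infty$ and let $G$ be an infinite finitely generated group. For $X=G$, each of (2)$\Rightarrow$(1) and (3)$\Rightarrow$(2) holds if and only if $G$ is exact. If $X$ is a box space of $G$, the first holds if and only if $G$ is amenable, and the second if and only if $G$ is exact.
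\end{corollary}

\begin{proof}
In both cases all limit spaces are isometric to $G$ \cite[Examples 3.14]{SW}. The group $G$ has property A if and only if it is exact, and a box space of $G$ has property A if and only if $G$ is amenable \cite[Proposition 11.39]{Roe03}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) implies (2)]
Let $B$ be a parametrix for $A$. For extreme $p$ it lies in $\cA$ by Lemma \ref{lem:ql}, so $B_\omega$ is an inverse of $A_\omega$ of norm at most $\|B\|$. For $1<p<\infty$, the matrix $B_\omega$ defines an operator of norm at most $\|B\|$ by \eqref{eq:ultra}. Applying \eqref{eq:product} on $X$ and on $X(\omega)$ gives $B_\omega A_\omega=(BA)_\omega=1$ and $A_\omega B_\omega=(AB)_\omega=1$. In either case the entries of $B_\omega$ are internal by definition.
\end{proof}

The rest of the proof occupies Sections \ref{sec:para}--\ref{sec:nec}. First we check that the word `internally' cannot be omitted.

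\begin{example}
Let $X=\{0,1,2,\dots\}$ and $1<p<\infty$. Take a Banach space $V$ with a closed uncomplemented subspace $H$, and write $|v|$ for the distance from $v$ to $H$. Let $V_n$ be $V$ with the norm $\|v\|_n=2^{-n}\|v\|+2^n|v|$, and let $E$ be the $\ell^p$-sum of the $V_n$. Then $\lp(X)=\cV\oplus\cV'$, where $\cV$ consists of those $f$ with $f(n)\in V_n$ for all $n$, and $\cV'$ comprises the remaining coordinates. Define the band operator $A=D\oplus1$ by $(Df)(n)=f(n+1)-f(n)$.

\emph{Every $A_\omega$ is invertible.} Here $X(\omega)=\Z$ and $A_\omega=D_\omega\oplus1$. Let $W$ be the ultraproduct of the $V_x$, with seminorms $a[v_x]=\lim_\omega2^{-x}\|v_x\|$ and $b[v_x]=\lim_\omega2^x|v_x|$. Then $D_\omega$ is the difference operator on the $\ell^p$-sum of the spaces $(W,2^{-k}a+2^kb)$, $k\in\Z$. Writing $v_x=v_x'+v_x''$ with $v_x'\in H$ and $\|v_x''\|\le2|v_x|$ shows that $W=\ker b\oplus\ker a$. After rescaling, $D_\omega$ therefore becomes $(2U-1)\oplus(\frac12U-1)$, where $U$ is the bilateral shift. This is invertible, with a bound on the inverse independent of $\omega$.

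\emph{But $A$ is not \pfred.} Otherwise, put $Q=P_{[n,\infty)}$ with $n$ large. Compressing a parametrix to $\cV$ and summing a Neumann series gives a bounded right inverse of $QD:\cV\to Q\cV$, and so a bounded projection $\Pi$ onto $\ker QD$. Elements of this kernel are constant on $[n,\infty)$, with value in $H$. Define $\Lambda:V\to H$ by $\Lambda v=(\Pi f_v)(n)$, where $f_v=(v,\dots,v,0,0,\dots)$ has $m$ copies of $v$. For $v\in H$, the vector $f_v$ is within $2^{1-m}\|v\|$ of the constant sequence, which $\Pi$ fixes. So $\Lambda|_H$ is invertible for large $m$, and $(\Lambda|_H)^{-1}\Lambda$ is a bounded projection onto $H$, a contradiction.
\end{example}

\section{Local inverses, and constructing parametrices}\label{sec:para}

Throughout this section $A\in\cA$ satisfies (3), and $M=\sup_\omega\|A_\omega^{-1}\|\in(0,\infty]$.

\subsection{Local inverses}

This step works for all $X$ and $p$.

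\begin{lemma}\label{lem:local}
Let $s\ge0$ and $\delta>0$. There are $R\geq s$, a finite set $F\subseteq X$, and operators
\[
L_x=P_{B(x;s)}L_xP_{B(x;R)},\qquad L'_x=P_{B(x;R)}L'_xP_{B(x;s)}\qquad(x\notin F)
\]
with $\|L_xA-P_{B(x;s)}\|\le\delta$ and $\|AL'_x-P_{B(x;s)}\|\le\delta$. Their norms are at most $M+\delta$, and are uniformly bounded even if $M=\infty$.
\end{lemma}

\begin{proof}
Fix $\omega$ and write $P=P_{B(\omega;s)}$. As $A_\omega^{-1}$ is quasi-local, there is $R_\omega\geq s$ such that $C=PA_\omega^{-1}P_{B(\omega;R_\omega)}$ and $C'=P_{B(\omega;R_\omega)}A_\omega^{-1}P$ satisfy $\|CA_\omega-P\|<\delta$ and $\|A_\omega C'-P\|<\delta$. These are finite matrices of internal operators. Choose representatives, using zero for the zero entries. By Lemma \ref{lem:transfer} and \eqref{eq:ultra}, this gives suitable $L_x,L'_x$ of norm at most $\|A_\omega^{-1}\|+\delta$ for all $x$ in a set $Y_\omega$ of $\omega$-measure one.

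By compactness, finitely many of the open sets $\overline{Y_\omega}\subseteq\beta X$ cover $\partial X$. The corresponding sets $Y_\omega$ then cover all but a finite subset $F$ of $X$. For each $x\notin F$ use one of them that contains $x$, and let $R$ be the largest of the corresponding $R_\omega$.
\end{proof}

\subsection{The extreme exponents}

\begin{lemma}\label{lem:essnorm}
If $p$ is extreme, then $\|T+\cK\|=\max_\omega\|T_\omega\|$ for all $T\in\cA$.
\end{lemma}

\begin{proof}
We know that $\|T_\omega\|\le\|T+\cK\|$ for all $\omega$. Let $p=1$, and choose $\omega$ along which $\|TP_x\|$ tends to $\limsup_{x\to\infty}\|TP_x\|$. By \eqref{eq:columns} and Lemma \ref{lem:transfer},
\[
\|T+\cK\|\le\inf_{F\text{ finite}}\|T(1-P_F)\|=\limsup_{x\to\infty}\|TP_x\|=\|T_\omega P_\omega\|\le\|T_\omega\|.
\]
For $p=0,\infty$ use $\|P_xT\|$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for extreme $p$]
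Apply Lemma \ref{lem:local} with $s=0$ and $\delta=1/2$. If $p=1$, let $L'$ be the band operator with columns $L'P_x=L'_x$ for $x\notin F$, the other columns being zero. Then $\|AL'-(1-P_F)\|\le1/2$ by \eqref{eq:columns}, so $A$ has a right inverse $B+\cK$ in $\cA/\cK$. If $p=0,\infty$, the band operator with rows $L_x$ shows in the same way that $A$ has a left inverse $B+\cK$.

Each $B_\omega$ is thus a one-sided inverse of the invertible operator $A_\omega$, so $B_\omega=A_\omega^{-1}$. Hence all limit operators of $AB-1$ and $BA-1$ vanish, and both lie in $\cK$ by Lemma \ref{lem:essnorm}. This proves (3)$\Rightarrow$(1), and the same lemma applied to $B$ gives the formula in (c).
\end{proof}

\subsection{Averaging over sparse sets}

\begin{proposition}\label{prop:para}
Suppose that $1<p<\infty$, that $X$ has property A, and that $M<\infty$. Then $A$ is invertible in $\cA/\cK$, and $\|(A+\cK)^{-1}\|=M$.
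\end{proposition}

\begin{proof}
Let $0<\delta<1$, and choose a band operator $A'$, of propagation at most $r>0$, with $\|A-A'\|\le\delta$. Take a random set $\Omega$ as in Proposition \ref{prop:A}(C), for the parameters $2r$ and $\epsilon=\delta^{\max\{p,q\}}$. Its $2r$-components $C$ have diameter at most $s=2rK$, and their $r$-neighbourhoods $C^+$ are disjoint. Apply Lemma \ref{lem:local} with this $s$ and $\delta$. In each non-empty finite set $C$ fix a point $x_C$, and define
\[
L_\Omega=\sum_CP_CL_{x_C}P_{C^+},\qquad L'_\Omega=\sum_CP_{C^+}L'_{x_C}P_C,
\]
summing over the $2r$-components of $\Omega$ that miss $F$. Let $\Omega'$ be the union of these components; it agrees with $\Omega$ outside the $s$-neighbourhood of $F$.

The summands have disjoint domains and disjoint ranges, so $L_\Omega$ and $L'_\Omega$ have norm at most $M+\delta$. They have propagation at most $s+r$, and each entry depends only on the intersection of $\Omega$ with a finite set. So $L=\Ex L_\Omega$ and $L'=\Ex L'_\Omega$, defined entrywise, are band operators of norm at most $M+\delta$. The operators
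\[
L_\Omega A'P_\Omega=\sum_CP_CL_{x_C}A'P_C,\qquad P_\Omega A'L'_\Omega=\sum_CP_CA'L'_{x_C}P_C
\]
are block diagonal, and so are within $(M+2)\delta$ of $P_{\Omega'}$. Also, $\Ex P_{\Omega'}$ is within $\delta$ of $1$ modulo $\cK$.

It remains to estimate the terms involving $1-P_\Omega$. Let $v$ be a finitely supported unit vector. As $\Ex\|(1-P_\Omega)v\|^p\le\epsilon$,
\[
\|\Ex[L_\Omega A'(1-P_\Omega)v]\|\le(M+1)\|A'\|\delta.
\]
On the other side, put $u_\Omega=A'L'_\Omega v$. H\"older's inequality gives
\[
\|\Ex[1_{x\notin\Omega}\,u_\Omega(x)]\|^p\le\epsilon^{p/q}\,\Ex\|u_\Omega(x)\|^p,
\]
and summing over $x$ gives $\|\Ex[(1-P_\Omega)A'L'_\Omega v]\|\le(M+1)\|A'\|\delta$.

Altogether, $LA$ and $AL'$ are within $c\delta$ of $1$ in $\cA/\cK$, where $c$ depends only on $M$ and $\|A\|$. For small $\delta$ it follows that $A+\cK$ is invertible, with inverse of norm at most $(M+\delta)/(1-c\delta)$. Letting $\delta\to0$ gives $\|(A+\cK)^{-1}\|\le M$. The reverse inequality holds because taking limit operators is contractive on $\cA/\cK$.
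\end{proof}

\section{Sparsification and uniform boundedness}\label{sec:unif}

In this section $1<p<\infty$, the space $X$ has property A at infinity, and $A\in\cA$ is arbitrary.

\begin{theorem}\label{thm:min}
The function $\omega\mapsto\nu(A_\omega)$ attains its infimum on $\partial X$.
\end{theorem}

Since $\nu(T)=1/\|T^{-1}\|$ for invertible $T$, this gives (3)$\Rightarrow$(2), with the supremum in (2) attained. Together with Section \ref{sec:para}, it proves part (c) of Theorem \ref{main} and the `if' halves of (a) and (b).

The method is that of Lindner and Seidel \cite{LS}, as adapted in \cite[Section 7]{SW}. The proof there uses property A of $X$ to approximate $A$ by rich band operators, a step that we do not need.

For $R\geq0$, extend the bounded function $\nu_R(x)=\nu(A|_{B(x;R)})$ continuously to $\beta X$. For $\alpha\in X(\omega)$, Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:nu}
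\nu_R(\alpha)=\lim_{x\to\omega}\nu_R(t_\alpha(x))=\nu(A_\omega|_{B(\alpha;R)}).
\end{equation}
In particular, $\nu_R(\omega)$ decreases to $\nu(A_\omega)$ as $R\to\infty$.

\begin{lemma}\label{lem:loc}
For each $\delta>0$ there is $s$ such that for all $\omega\in\partial X$ and $R\ge0$, some $\alpha\in B(\omega;R)$ satisfies $\nu_s(\alpha)\le\nu_R(\omega)+\delta$.
\end{lemma}

\begin{proof}
Lower norms are $1$-Lipschitz in the operator, so we may assume that $A$ is a band operator, of propagation at most $r>0$. Let $0<\eta<1$, and let $K$ be given by Proposition \ref{prop:A}(C) for the family of limit spaces and the parameters $2r$, $\eta^p$. Take a unit vector $v$ supported in $B(\omega;R)$ with $\|A_\omega v\|\le\nu_R(\omega)+\eta$. Some realisation of $\Omega\subseteq X(\omega)$ satisfies $\|v-P_\Omega v\|\le\eta$. As $C$ ranges over its $2r$-components, the vectors $P_Cv$ have disjoint supports, and so do the vectors $A_\omega P_Cv$. Hence for some $C$ with $P_Cv\ne0$,
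\[
\frac{\|A_\omega P_Cv\|}{\|P_Cv\|}\le\frac{\|A_\omega P_\Omega v\|}{\|P_\Omega v\|}\le\frac{\nu_R(\omega)+\eta+\eta\|A\|}{1-\eta}.
\]
This is at most $\nu_R(\omega)+\delta$ if $\eta$ is small in terms of $\delta$ and $\|A\|$. Take $s=2rK$ and any $\alpha$ in the support of $P_Cv$, and apply \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $m$ be the infimum. Let $s_k$ be given by Lemma \ref{lem:loc} for $\delta_k=2^{-k}$, increased if necessary so that $s_{k+1}\ge2s_k$. It suffices to find a common point of the closed sets
\[
Z_k=\{\omega\in\partial X\mid\nu_{3s_k}(\omega)\le m+2\delta_k\}\qquad(k\geq1),
\]
and by compactness it suffices to do so for $Z_1,\dots,Z_n$.

Choose $\omega$ and $R$ with $\nu_R(\omega)\le m+\delta_n$. The lemma gives $\alpha_n\in X(\omega)$ with $\nu_{s_n}(\alpha_n)\le m+2\delta_n$. For $k=n-1,\dots,1$ in turn, it gives $\alpha_k\in B(\alpha_{k+1};s_{k+1})$ with
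\[
\nu_{s_k}(\alpha_k)\le m+2\delta_{k+1}+\delta_k=m+2\delta_k.
\]
As $d(\alpha_1,\alpha_k)\le s_2+\dots+s_k\le2s_k$, we have $B(\alpha_k;s_k)\subseteq B(\alpha_1;3s_k)$. By \eqref{eq:nu}, the point $\alpha_1$ lies in $Z_k$ for all $k\le n$.
\end{proof}

\section{Necessity of the hypotheses: weak expanders}\label{sec:nec}

Throughout this section $1<p<\infty$. We complete the proof of Theorem \ref{main} using random walks on weak expanders. For $p=2$, local spectral gaps of this kind were used to construct ghosts in \cite{RW}; see also \cite[Section 2]{FLZ}, which contains a version of Lemma \ref{lem:far}.

\begin{definition}
A non-empty finite metric space $F$ is an \emph{$(r,\epsilon,n)$-expander} if $e_r(W,F\setminus W)\ge\epsilon|W|$ for all $W\subseteq F$ with $|W|\le n$. Here $0<\epsilon\leq1$. Taking $W=F$ shows that $|F|>n$.
\end{definition}

By Proposition \ref{prop:A}(B), if a family does not have property A uniformly, then for some $r,\epsilon$ its members contain $(r,\epsilon,n)$-expanders for every $n$.

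\begin{lemma}\label{lem:far}
If $X$ does not have property A, then there are $r,\epsilon$ such that $X\setminus Z$ contains an $(r,\epsilon,n)$-expander for every $n$ and every finite set $Z$.
\end{lemma}

\begin{proof}
Choose $r,\epsilon$ so that $X$ contains an $(r,4\epsilon,m)$-expander for each $m$. Suppose the conclusion fails for $n$ and $Z$, and take such an expander $F$ with $m\geq n$. Successively removing sets that witness the failure, we partition $F\setminus Z$ into parts of size at most $n$, joined by at most $\epsilon|F|$ $r$-edges in total. Add the points of $F\cap Z$ as singleton parts. Summing the expansion inequality for $F$ over all parts gives
\[
4\epsilon|F|\le2\big(\epsilon|F|+N(r)|Z|\big).
\]
As $|F|>m$, this is false for large $m$.
\end{proof}

For finite $F\subseteq X$, let $\Delta_F$ be the Laplacian of the graph of $r$-edges on $F$. Put $N=N(r)$ and $T_F=P_F-\Delta_F/(2N)$. This is a symmetric $F$-by-$F$ matrix with non-negative entries and row sums one, so is a contraction on $\lp(X)$.

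\begin{lemma}\label{lem:gap}
There is $\rho=\rho(N,\epsilon,p)<1$ such that $\|P_WT_FP_W\|\le\rho$ on $\lp(X)$ whenever $F\subseteq X$ is an $(r,\epsilon,n)$-expander and $|W|\le n$.
\end{lemma}

\begin{proof}
Let $v$ be a real function on $F$ supported in $W$. Applying expansion to the level sets of $v^2$, and then Cauchy--Schwarz, gives
\[
\epsilon\|v\|_2^2\le\sum_{\{x,y\}}|v(x)^2-v(y)^2|\le\langle\Delta_Fv,v\rangle^{1/2}(2N)^{1/2}\|v\|_2,
\]
where the sum is over $r$-edges of $F$. As $0\le\Delta_F\le2N$, the norm of $P_WT_FP_W$ on $\ell^2$ is at most $1-\epsilon^2/(4N^2)$. Its norms on $\ell^1$ and $\ell^\infty$ are at most one, so the Riesz--Thorin theorem gives the result for $E=\C$. A matrix with non-negative entries has the same norm on $\lp$ as on $\ell^p$.
\end{proof}

Both counterexamples have the form
\[
A=1-T,\qquad T=\sum_{j\geq1}c_jT_{F_j},
\]
where $c_j\in[0,1]$, the set $F_j\subseteq X$ is an $(r,\epsilon,n_j)$-expander, and $d(F_i,F_j)>j$ for $i<j$. This is a band operator with scalar entries, and
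\begin{equation}\label{eq:Tnorm}
\|T_\omega\|=\sup_R\lim_{x\to\omega}\|P_{B(x;R)}TP_{B(x;R)}\|.
\end{equation}
If this is less than one, the Neumann series gives an inverse of $A_\omega$ with scalar, hence internal, entries. Let $v_j$ be a unit vector that is constant on $F_j$ and zero elsewhere, so that $Av_j=(1-c_j)v_j$.

\begin{proof}[Proof of Theorem \ref{main}, necessity in (a)]
Suppose $X$ does not have property A. Using Lemma \ref{lem:far}, choose the $F_j$ recursively with $n_j=j$, and set $c_j=1$. For fixed $R$ and all but finitely many $x$, the ball $B(x;R)$ meets only sets $F_j$ with $j\ge N(R)$. So $\|T_\omega\|\le\rho$ for all $\omega$, by Lemma \ref{lem:gap} and \eqref{eq:Tnorm}, and (2) holds. However, $Av_j=0$ for all $j$, whereas $Kv_j\to0$ for all $K\in\cK$. Hence $BA-1\in\cK$ is impossible, and (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity in (b)]
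Suppose $X$ does not have property A at infinity. There are $r,\epsilon$ and, for each $n\ge1$, an $(r,\epsilon,n)$-expander $G_n$ in some limit space. Local coordinates give isometric copies of $G_n$ outside any finite subset of $X$. Let $(n_j)$ take each positive integer value infinitely often, choose $F_j$ recursively to be a copy of $G_{n_j}$, and set $c_j=1-1/n_j$.

For $x\in X$ let $F_{j(x)}$ be one of the sets $F_j$ nearest to $x$. For fixed $R$ and all but finitely many $x$, the ball $B(x;R)$ meets no other $F_j$. Fix $\omega$. If $n_{j(x)}\to\infty$ along $\omega$, then $\|T_\omega\|\le\rho$ by Lemma \ref{lem:gap} and \eqref{eq:Tnorm}. Otherwise $n_{j(x)}$ equals some $n$ for $\omega$-almost all $x$, and $\|T_\omega\|\le1-1/n$. Thus (3) holds.

On the other hand, given $n$, take $\omega\in\partial X$ concentrated on $\bigcup\{F_j\mid n_j=n\}$, and let $R$ be the diameter of $G_n$. The vectors $v_j$ show that $\nu(A|_{B(x;R)})\le1/n$ for $\omega$-almost all $x$. By Lemma \ref{lem:transfer}, $\|A_\omega^{-1}\|\ge n$, and so (2) fails.
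\end{proof}

\section{Ghost operators for $p\neq2$}\label{sec:ghosts}

An operator $T\in\cA$ is a \emph{ghost} if the function $(x,y)\mapsto\|T_{xy}\|$ vanishes at infinity on $X\times X$. For $p=2$ and $E=\C$, all ghosts are compact if and only if $X$ has property A \cite{RW}.

The \emph{Hamming cube} is the set of finite subsets of a countably infinite set $I$, with the metric $|\sigma\triangle\sigma'|$. A map $b$ from $X$ to the cube is a \emph{coarse embedding} if $\psi(x,y):=|b(x)\triangle b(y)|$ and $d(x,y)$ are bounded on the same subsets of $X\times X$.

\begin{theorem}\label{thm:ghost}
If $X$ coarsely embeds into the Hamming cube and $p\ne2$, then every ghost in $\cA^p_E(X)$ is \pcom.
\end{theorem}

For extreme $p$ this follows from Lemma \ref{lem:essnorm}, so assume $1<p<\infty$ and $p\ne2$. For a band operator $T$ and $w\in\C$, put
\[
m_w(T)_{xy}=w^{\psi(x,y)}T_{xy}\qquad(0^0=1).
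\]
Holomorphic multipliers of this shape go back to Pytlik and Szwarc \cite{PS}, on trees. The point here is that, for $p\ne2$, they are contractive on a complex neighbourhood of $[0,1)$, although the cube has infinite dimension. Set
\[
\kappa=\tfrac12\sqrt{pq}\,\big|\tfrac1p-\tfrac1q\big|>0,\qquad 
U=\{0\}\cup\{e^{-a}\mid|\operatorname{Im}a|<\kappa\operatorname{Re}a\}.
\]
The set $U$ contains $[0,1)$ and the disc $|w|<e^{-\pi/\kappa}$, and is open and connected.

\begin{lemma}\label{lem:mult}
We have $\|m_w(T)\|\le\|T\|$ for all band operators $T$ and all $w\in U$.
\end{lemma}

\begin{proof}
By continuity we may assume $w\ne0$. For $z=1/p+it$,
\[
z(1-z)=\tfrac1{pq}+t^2+it\big(\tfrac1q-\tfrac1p\big).
\]
As $t$ ranges over $\R$, the ratio of the imaginary part to the real part takes every value in $[-\kappa,\kappa]$. So $w=\exp(-\tau^2z(1-z)/2)$ for some such $z$ and some $\tau>0$.

Let $(g_i)_{i\in I}$ be independent standard real Gaussians, and put
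\[
h_x=\prod_{i\in b(x)}\exp(\tau g_i-\tau^2/2).
\]
Then $\Ex h_x=1$. In the product formula for $\Ex[h_x^{1-z}h_y^z]$, each $i\in b(x)\cap b(y)$ contributes $1$ and each $i\in b(x)\triangle b(y)$ contributes $w$. Thus $\Ex[h_x^{1-z}h_y^z]=w^{\psi(x,y)}$.

Given finitely supported $v\in\lp(X)$, define the random vector $u(y)=h_y^zv(y)$. Then
\[
(m_w(T)v)(x)=\Ex[h_x^{1-z}(Tu)(x)].
\]
As $|h_x^{1-z}|^q=h_x=|h_x^z|^p$, H\"older's inequality gives
\[
\|m_w(T)v\|^p\le\sum_x\Ex\|(Tu)(x)\|^p\le\|T\|^p\,\Ex\|u\|^p=\|T\|^p\|v\|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
By the lemma, $m_w$ extends to a contraction on $\cA$ for each $w\in U$. For $T\in\cA$, let $T^{[k]}$ be the matrix that keeps only the entries with $\psi(x,y)=k$. As $d$ is bounded on these pairs, $T^{[k]}$ is a band operator, and it depends continuously on $T$ by \eqref{eq:schur}.

If $T$ is a band operator, then $m_w(T)=\sum_kw^kT^{[k]}$ is a polynomial in $w$, equal to $T$ at $w=1$. For general $T\in\cA$, the function $w\mapsto m_w(T)$ is a uniform limit on $U$ of such polynomials. It is therefore holomorphic, its Taylor coefficients at $0$ are the $T^{[k]}$, and $m_w(T)\to T$ as $w\uparrow1$.

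If $T$ is a ghost, then each $T^{[k]}$ lies in $\cK$ by \eqref{eq:schur}. So the holomorphic function $w\mapsto m_w(T)+\cK$ vanishes near $0$, and hence on all of $U$. Letting $w\uparrow1$ gives $T\in\cK$.
\end{proof}

\begin{example}\label{ex:AGS}
We recall a version of the construction of Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. Take disjoint finite connected $3$-regular graphs $Y_n$ with girths $\gamma_n\to\infty$. Form the graph of pairs $(u,\sigma)$, with $u$ a vertex and $\sigma$ a set of edges of $Y_n$, joining $(u,\sigma)$ to $(v,\sigma\triangle\{e\})$ for each edge $e=\{u,v\}$. Let $X_n$ be a component, with its path metric, and let $X$ be a coarse disjoint union of the $X_n$ with integer distances.

As $X_n$ covers $Y_n$, it is $3$-regular of girth at least $\gamma_n$. A set $W\subseteq X_n$ with $|W|<\gamma_n$ spans a forest, so $e_1(W,X_n\setminus W)\ge|W|$. Hence $X$ does not have property A.

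Put $b(u,\sigma)=\sigma\cup J_n$, where the $J_n$ are disjoint sets of $n$ new symbols. Between $X_n$ and $X_m$ we have $\psi\ge n+m$ for $n\neq m$, and on $X_n$ we have $\psi\le d$. Suppose $(u,\sigma),(v,\sigma')\in X_n$ and $|\sigma\triangle\sigma'|<\gamma_n$. Then $\sigma\triangle\sigma'$ is a forest whose vertices of odd degree are $u$ and $v$ (none if $u=v$). It is thus a path from $u$ to $v$, and its lift joins the two points. So $\psi\ge\min\{d,\gamma_n\}$ on $X_n$, and $b$ is a coarse embedding.
\end{example}

Theorem \ref{thm:ghost} also applies to Osajda's finitely generated groups without property A that act metrically properly on CAT(0) cube complexes \cite{Osajda}. Indeed, fix a vertex $o$, and let $b(g)$ be the set of hyperplanes separating $o$ from $go$.

\begin{corollary}
There is a space $X$ without property A on which all ghosts are \pcom, for every $E$ and every $p\neq2$. For $p\in(1,\infty)\setminus\{2\}$, there is a band operator on $\ell^p(X)$ that has uniformly invertible limit operators but is not invertible modulo ghosts.
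\end{corollary}

\begin{proof}
Combine Example \ref{ex:AGS}, Theorem \ref{thm:ghost} and Theorem \ref{main}(a).
\end{proof}

We do not know whether a coarse embedding into Hilbert space suffices in Theorem \ref{thm:ghost}. Our proof needs $\psi$ to be integer valued.

\appendix

\section{Reformulations of property A}\label{app}

Condition (B) of Proposition \ref{prop:A} is the uniform local amenability of \cite{BNSWW}, and (C) is dual to the metric sparsification property of \cite{CTWY}. For a single space the equivalence is known from \cite{BNSWW}, Sako \cite{Sako} and Elek \cite{Elek}. The passage from counting measure to arbitrary weights is due to Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ}. We give a proof to show that the constants are uniform over a family.

\begin{proof}[Proof of Proposition \ref{prop:A}]
Fix $r>0$ and $0<\epsilon<1$, and let $N$ be the common bound on $N(r)$.

(A)$\Rightarrow$(B). With $\phi_i$ and $s$ as in Definition \ref{def:A}, put $W_{i,t}=\{x\in F\mid\phi_i(x)>t\}$. Then
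\[
\sum_i\int_0^1|W_{i,t}|\,dt=|F|,\qquad\sum_i\int_0^1e_r(W_{i,t},F\setminus W_{i,t})\,dt\le\epsilon N|F|.
\]
So some non-empty $W=W_{i,t}$ has $e_r(W,F\setminus W)\le\epsilon N|W|$, and $|W|\le N(s)$.

(B)$\Rightarrow$(C). Let $K(\eta)$ be the constant in (B) for $r,\eta$. Repeatedly removing sets given by (B) partitions any finite subset $D$ of a member into parts of size at most $K(\eta)$, joined by at most $\eta|D|$ $r$-edges. So after deleting at most $\eta|D|$ points, all $r$-components have size at most $K(\eta)$.

Now let $w$ be a positive weight on a finite subset $F$ of a member, and put $L=N/\epsilon$ and $k=\lceil1/\epsilon\rceil$. We delete points in three rounds, each costing weight at most $\epsilon w(F)$. First delete each $x$ that has an $r$-neighbour $y\in F$ with $w(y)>Lw(x)$. The level $\lfloor\log_Lw\rfloor$ now changes by at most one along each remaining $r$-edge. Next delete the lightest residue class of levels modulo $k$. On each remaining $r$-component, $w$ varies by a factor of at most $L^k$. Finally apply the previous paragraph to each such component, with $\eta=\epsilon L^{-k}$.

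We obtain $\Omega\subseteq F$ with $w(F\setminus\Omega)\le3\epsilon w(F)$, whose $r$-components have size at most $K=K(\epsilon L^{-k})$. As $w$ was arbitrary, the minimax theorem gives a random subset of $F$, with the same bound on components, such that $\Prob(x\notin\Omega)\le3\epsilon$ for all $x\in F$. Exhaust the member $Z$ by finite sets and take a weak-$*$ cluster point of these measures. Both properties survive, since the bound on components is a closed condition in $\{0,1\}^Z$.

(C)$\Rightarrow$(A). Take the functions $\Prob(C\text{ is an $r$-component of }\Omega)\,1_C$ for finite $C\subseteq Z$, together with the functions $\Prob(z\notin\Omega)\,1_{\{z\}}$ for $z\in Z$. They sum to one, and their supports have diameter at most $rK$. If $d(x,y)\le r$, their total variation between $x$ and $y$ is at most $2\Prob(x\notin\Omega)+2\Prob(y\notin\Omega)\le4\epsilon$.
\end{proof}

\end{document}
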